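\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Cnd}{\operatorname{Cnd}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\inj}{\hookrightarrow}
\renewcommand{\phi}{\varphi}
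\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\begin{document}
\title{Lefschetz thimbles and Griffiths groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface with $p_g>0$ in characteristic $0$, and let $C$ move in a Lefschetz pencil on $S$. Kahn proved that, for many $C$, the modified graph of $C\inj S$ has infinite order in the Griffiths group of $C\times S$. We give a short proof, based on the Picard--Lefschetz formula for $H^2(S,C)$. It also removes the hypothesis ``of motivated abelian type'' from his finiteness theorem. We include a short proof of his presentation of $\Griff(C\times S)$ as a quotient of an Albanese kernel.
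\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cycles on the product of a curve and a surface}
Two classical theorems separate cycles of codimension $2$ from divisors:
\begin{description}
\item[Mumford] a complex surface with a nonzero holomorphic $2$-form has a nonzero Albanese kernel \cite{mumford}.
\item[Griffiths] a homologically trivial $1$-cycle on a $3$-fold may have no nonzero multiple algebraically equivalent to $0$ \cite{griff}.
\end{description}

They meet on the product of a surface $S$ with one of its hyperplane sections $C$. Green, Griffiths and Paranjape \cite{ggp} used the graph of $C\inj S$, with $C$ in a pencil, to find nontorsion elements of the Albanese kernel over fields of transcendence degree $1$. Kahn \cite{kahn} showed that this cycle often survives modulo algebraic equivalence. His result over number fields requires $S$ to be of motivated abelian type, a condition satisfied for instance by abelian and K3 surfaces.

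The purpose of this paper is to give short proofs of the three main theorems of \cite{kahn}, and to remove that condition.

\subsection{Main results}
Throughout, curves and surfaces are smooth, projective and geometrically connected. For a surface $S$ over a field $k$, let $T(S)\subset CH_0(S)$ be its Albanese kernel. For a curve $C$, let $\Griff(C\times S)$ be the group of numerically trivial $1$-cycles on $C\times S$ modulo algebraic equivalence. As in \cite{kahn}, $\Ab\otimes\Q$ is the quotient of the category of abelian groups by the groups of finite exponent.

\begin{Thm}\label{T1}
Over any field $k$, there is a canonical epimorphism
\[T(S_{k(C)})/T(S)\longrightarrow\Griff(C\times S)\]
in $\Ab\otimes\Q$.
\end{Thm}

Suppose now that $k$ has characteristic $0$ and that $p_g(S)>0$. Fix a Lefschetz pencil $f:\tilde S\to\P^1$ of hyperplane sections of $S$, and let $U\subset\P^1$ be the complement of its critical values. For $u\in U$, the embedding $\psi_u$ of $C_u=f^{-1}(u)$ in $S_{k(u)}$ has a modified graph $(\psi_u)_\#$, defined in \eqref{eq:psi} below. Following Kahn, we consider the condition
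\[\Cnd(u):\qquad(\psi_u)_\#\ne0\ \text{ in }\Griff(C_u\times_{k(u)}S_{k(u)})\otimes\Q.\]

\begin{Thm}\label{T2}
Let $k_0\subset k$ be a finitely generated field of definition of $S$ and of the pencil. Then $\Cnd(u)$ holds for every $u\in U$ which is transcendental over $k_0$. In particular:
\begin{enumerate}
\item[(i)] it holds at the generic point of $U$;
\item[(ii)] it fails for at most countably many $u\in U$; thus, if $k=\C$, it holds for uncountably many $u\in U(\C)$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{T3}
Suppose that $k$ is finitely generated over $\Q$. For every $d\ge1$, there are only finitely many closed points $u\in U$ of degree $\le d$ at which $\Cnd(u)$ fails.
\end{Thm}

These statements contain Theorems 1, 2 and 3 of \cite{kahn}, as well as the bounded degree refinement in \cite[\S12.6]{kahn}. There, the countability and the finiteness are obtained only for $S_{\bar k}$ of motivated abelian type. Kahn also asks whether $\Cnd(u)$ ever fails. It does: see \S\ref{s:K3}.

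\subsection{Comments on the proofs}
The $l$-adic Abel--Jacobi class of $(\psi_u)_\#$ is nonzero for many $u$, by \cite{ggp}. The difficulty is that algebraically trivial cycles can have nonzero Abel--Jacobi classes too. Kahn overcomes it by proving that the relevant part of $H^3(C_u\times S)$ has no classes of positive coniveau. He does so by following the Mumford--Tate group and the motivic Galois group along the pencil. The abelian type hypothesis serves to identify these two groups.

Our proof works with a single extension
\[0\to V\to E\to H^2_\tr(S)\to0,\qquad V=H^1(C_u)/H^1(S),\]
contained in $H^2(S,C_u)$. Its monodromy group is generated by explicit transvections $1+N_i$, one for each Lefschetz thimble. Their formula shows that no nonzero vector of $E$ is fixed by all of them, and that no nonzero subspace of $V^{1,0}$ is stable under all of them.

Suppose that the Galois group of $k(u)$ realises a power of each transvection. An algebraic equivalence between $(\psi_u)_\#$ and $0$, parametrised by a curve $D$, gives a map $H^2_\tr(S)\to H^1(D)\otimes V$. The image of a holomorphic $2$-form defines a stable subspace of $V^{1,0}$, so it is zero. On the other hand, the extension splits over the kernel of this map. This produces nonzero fixed vectors in $E$, a contradiction.

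Thus Hodge theory is needed only on the one fibre under consideration. We use no motivated cycles, Mumford--Tate groups or theorem of the fixed part, and we need neither the Kazhdan--Margulis theorem nor the irreducibility of $V$. The Galois hypothesis is automatic at transcendental points. At closed points it follows, with finitely many exceptions in each degree, from the open image theorem of Cadoret and Tamagawa \cite{ct}. Kahn uses the same theorem; here it enters only in Theorem \ref{T3}.

\subsection{Contents of this paper}
Theorem \ref{T1} is proven in \S\ref{s:alb}. The proofs of Theorems \ref{T2} and \ref{T3} do not depend on it. In \S\ref{s:lef} we compute the monodromy of $E$. Section \ref{s:aj} gives the nonvanishing criterion, and \S\ref{s:sp} applies it along the pencil. No result of \cite{kahn} or \cite{ggp} is used in the proofs.

\subsection{Acknowledgements}
Several ideas are borrowed. The argument of \S\ref{s:alb} is a shortened form of the direct proof in \cite[App.~A]{kahn}, without birational motives. Playing monodromy against Hodge types goes back to Griffiths \cite{griff}, and its Galois-theoretic form to Grothendieck and Katz \cite{katz}. Specialising at points with large Galois image is due to Serre \cite{serre} and Terasoma \cite{terasoma}, and was applied to this cycle in \cite{ggp}. Proposition \ref{p:mon} b) is a topological form of the Leray spectral sequence argument in \cite[\S2]{ggp}. From Kahn we take the use of the derived $l$-adic realisation, the idea of applying \cite{ct} to the extension, and the observation that $H^2(S,C)$ represents the Abel--Jacobi class \cite[\S9.3]{kahn}, which he records without using it.

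\subsection{Notation}
We write $G_L$ for the absolute Galois group of a field $L$, and $\sM(L)$ for the category of Chow motives over $L$ with rational coefficients, with $X\mapsto h(X)$ covariant.

If $c$ is a $0$-cycle of degree $m>0$ on a curve $C$, the projector
\[\pi_1^C=\Delta_C-\tfrac1m(c\times C+C\times c)\]
defines a summand $h_1(C)$ of $h(C)$, with cohomology $H^1(C)$. For a surface $S$, let $H^2_\tr(S)\subset H^2(S)$ be the orthogonal complement of the classes of divisors over an algebraic closure. There is a projector $\pi_2^\tr$ defining a summand $t_2(S)$ of $h(S)$ with cohomology $H^2_\tr(S)$ (\cite{murre}, \cite[Prop.~7.2.3]{kmp}). We need no other property of it.

The \emph{modified graph} of a morphism $\psi:C\to S$ with graph $\Gamma_\psi$ is
\begin{equation}\label{eq:psi}
\psi_\#=\pi_2^\tr\circ\Gamma_\psi\circ\pi_1^C\in CH^2(C\times S)\otimes\Q,
\end{equation}
as in \cite[\S8.2]{kahn}. It is a morphism $h_1(C)\to t_2(S)$ between motives with cohomology in different degrees, so it is homologically trivial. Hence $\Cnd(u)$ means that $(\psi_u)_\#$ is not algebraically equivalent to $0$ with rational coefficients. Our results hold for all choices of the projectors.

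\part{Proof of Theorem \ref{T1}}

\section{From the Albanese kernel to the Griffiths group}\label{s:alb}

\subsection{Preparations}
Let $k$ be any field, and write $\sim$ for algebraic equivalence. It is compatible with correspondences and transfers, and $0$-cycles of degree $0$ on a curve are $\sim0$. Recall also that there is an integer $e>0$ such that
\begin{equation}\label{eq:e}
ez\sim0\quad\text{for every numerically trivial divisor or $0$-cycle $z$ on $S$.}
\end{equation}
For divisors, a fixed multiple of $z$ gives a rational point of the Picard variety $P$ \cite{matsusaka}, and a fixed multiple of the Poincar\'e class comes from a line bundle on $P\times S$. A $0$-cycle of degree $0$ is the difference of the cycles given by two rational points of some Hilbert scheme of points of $S$, which is smooth and geometrically connected.

Put $K=k(C)$, and fix $c\in CH_0(C)$ of degree $m>0$. A cycle $Z\in CH^2(C\times S)$ has a generic fibre $Z_K\in CH_0(S_K)$. As a correspondence, it gives a $0$-cycle $Z(c)$ and a divisor $Z(C)$ on $S$, and a homomorphism $a_Z:J(C)\to\Alb_S$. Set
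\[\Phi(Z)=mZ-C\times Z(c)-c\times Z(C).\]
With rational coefficients, this is $mZ\circ\pi_1^C$.

\begin{lemma}\label{l:phi}
a) If $Z_K$ comes from $CH_0(S)$, then $\Phi(Z)\sim0$.\\
b) If $a_Z=0$, then $\Phi(Z)$ is numerically trivial.\\
c) If $Z$ is numerically trivial, then $a_Z=0$.
\end{lemma}

\begin{proof}
a) We have $\Phi(C\times z)=0$ for $z\in CH_0(S)$. By the localisation sequence, it remains to treat a divisor $A$ on the fibre $S_{k(x)}$ over a closed point $x\in C$. Then $Z=\Tr_{k(x)/k}(x'\times A)$, where $x'$ is the tautological rational point of $C_{k(x)}$. Here $Z(c)=0$ and $Z(C)=\Tr_{k(x)/k}A$, so
\[\Phi(Z)=\Tr_{k(x)/k}\bigl((mx'-c)\times A\bigr)\sim0.\]

b) Let $l$ be a prime invertible in $k$. The $l$-adic class of $\Phi(Z)$ over $\bar k$ is $m$ times the K\"unneth component of $Z$ in $H^1(C)\otimes H^3(S)(2)$. By Poincar\'e duality, this component is the map induced by $a_Z$ on rational Tate modules.

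c) We may assume $k=\bar k$. Any homomorphism $b:\Alb_S\to J(C)$ is induced by a divisor $B$ on $S\times C$. The divisor $B\circ Z$ on $C\times C$ is numerically trivial, so a nonzero multiple of it is algebraically trivial \cite{matsusaka}. Therefore the endomorphism $b\circ a_Z$ which it induces on $J(C)$ is zero. Since $b$ is arbitrary, Poincar\'e's reducibility theorem gives $a_Z=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Every element of $T(S_K)$ is of the form $Z_K$. For such a $Z$, the morphism $C\to\Alb_S$, $x\mapsto\alb(Z(x))$, vanishes at the generic point, so $a_Z=0$. By Lemma \ref{l:phi} a) and b), the rule $Z_K\mapsto\Phi(Z)$ defines a homomorphism
\[\phi:T(S_K)/T(S)\to\Griff(C\times S).\]

Let now $Z$ be numerically trivial, and put $Z'=mZ-C\times Z(c)$. By Lemma \ref{l:phi} c), we have $\alb(Z'(x))=a_Z(mx-c)=0$ for all $x\in C(\bar k)$. Hence $Z'_K\in T(S_K)$. The cycles $Z(c)$ and $Z(C)$ are numerically trivial, so \eqref{eq:e} gives
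\[e\phi(Z'_K)=em\,\Phi(Z)\sim em^2Z.\]
Thus $em^2$ kills $\Coker\phi$, and $\frac1m\phi$ is an epimorphism in $\Ab\otimes\Q$. It does not depend on $c$, because $m'c\sim mc'$ for any $0$-cycle $c'$ of degree $m'$.\qed

\part{Proofs of Theorems \ref{T2} and \ref{T3}}

\section{Lefschetz pencils}\label{s:lef}

In this section $k=\C$, and (co)homology is singular with rational coefficients. Fix $u\in U(\C)$, and put
\[C=C_u,\qquad V=\Coker\bigl(H^1(S)\to H^1(C)\bigr),\qquad W=H^2_\tr(S).\]
Thus $V$ is a Hodge structure of weight $1$, and $W\otimes\C$ contains $H^{2,0}(S)$. Let $E\subset H^2(S,C)$ be the inverse image of $W$. Classes in $W$ restrict to $0$ on $C$, so we have an exact sequence
\begin{equation}\label{eq:ext}
0\to V\to E\to W\to0.
\end{equation}
As $u$ varies, this is a sequence of local systems on $U(\C)$, with $W$ constant. We view elements of $E$ as linear forms on $H_2(S,C)$. Then $V$ consists of the forms which factor through $\partial:H_2(S,C)\to H_1(C)$.

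\subsection{Thimbles}
Choose a point $\infty\ne u$ in $U(\C)$, and put $Y=\tilde S-C_\infty$. Join $u$ to the critical values $t_1,\dots,t_r$ by simple arcs in $\P^1-\{\infty\}$ which meet only at $u$. The loops $w_i$ which follow these arcs and turn once around $t_i$ generate $\pi_1(U(\C),u)$. Let $Y_i\subset Y$ be the inverse image of the union of the $i$-th arc with a small disc around $t_i$. We use the following classical facts \cite[\S\S5, 6]{lamotke}.
\begin{itemize}
\item The inclusion $f^{-1}(t_i)\subset Y_i$ is a homotopy equivalence.
\item $H_2(Y_i,C)$ is spanned by one class, the thimble $\Delta_i$, and $\Delta_1,\dots,\Delta_r$ form a basis of $H_2(Y,C)$.
\item Let $v_i=\partial\Delta_i\in H_1(C)$ be the vanishing cycle. The monodromy along $w_i$ acts on $H_1(C)$ by the Picard--Lefschetz formula $b\mapsto b+\epsilon(b\cdot v_i)v_i$, where $\epsilon=\pm1$ is a fixed sign.
\end{itemize}
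We also write $\Delta_i$ for the image of the thimble in $H_2(S,C)$.

\begin{lemma}\label{l:thimble}
a) The $\Delta_i$ span $H_2(S,C)$.\\
b) If $v_i=0$, then $x(\Delta_i)=0$ for all $x\in E$.\\
c) If $v_i\ne0$, then $v_i\cdot v_j\ne0$ for some $j$.
\end{lemma}

\begin{proof}
a) Since $\tilde S$ is the blow-up of $S$ at the base points, $H^1(S)=H^1(\tilde S)$ and $H^2(S)\subset H^2(\tilde S)$. The class $[C_\infty]\in H^2(\tilde S)$ is not in $H^2(S)$, as it has degree $1$ on an exceptional curve. The Gysin sequence
\[H^1(\tilde S)\to H^1(Y)\to\Q\by{[C_\infty]}H^2(\tilde S)\to H^2(Y)\]
therefore shows that $H^1(S)\to H^1(Y)$ is surjective and $H^2(S)\to H^2(Y)$ is injective. By the four lemma applied to the sequences of the two pairs, $H^2(S,C)\to H^2(Y,C)$ is injective. Dually, $H_2(Y,C)\to H_2(S,C)$ is surjective.

b) If $\partial\Delta_i=0$, then $\Delta_i$ comes from $H_2(Y_i)=H_2(f^{-1}(t_i))$. This group is spanned by classes of algebraic curves, on which $W$ vanishes.

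c) By a), the $v_j$ span $\Ker(H_1(C)\to H_1(S))$. This is a Hodge substructure of $H_1(C)$. The intersection form is a polarisation, so it is nondegenerate on this substructure.
\end{proof}

\subsection{The monodromy of $E$}
Define $\delta_i\in V$ and an endomorphism $N_i$ of $E$ by
\[\delta_i(z)=\epsilon(\partial z\cdot v_i)\quad(z\in H_2(S,C)),\qquad N_i(x)=x(\Delta_i)\,\delta_i.\]
We have $\delta_i(\Delta_j)=\epsilon(v_j\cdot v_i)$. In particular $N_i^2=0$, so that
\[(1+N_i)^n=1+nN_i\qquad(n\in\Z).\]

\begin{prop}\label{p:mon}
a) The monodromy group of $E$ is generated by the $1+N_i$.\\
b) $\bigcap_i\Ker N_i=0$.\\
c) If a complex subspace $V'\subset V^{1,0}$ is stable under all the $N_i$, then $V'=0$.
\end{prop}

\begin{proof}
a) Transport along $w_i$ adds to a relative cycle $z$ the tube swept out by $\partial z$. This tube is a relative cycle of $(Y_i,C)$. So the monodromy on $H_2(S,C)$ has the form $z\mapsto z+\lambda(z)\Delta_i$, and its transpose on $E$ is $x\mapsto x+x(\Delta_i)\lambda$. If $v_i\ne0$, applying $\partial$ and the Picard--Lefschetz formula gives $\lambda=\delta_i$. If $v_i=0$, both the transpose and $1+N_i$ are the identity of $E$, by Lemma \ref{l:thimble} b).

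b) Let $x$ be killed by all the $N_i$. If $v_i\ne0$, then $\delta_i\ne0$ by Lemma \ref{l:thimble} c), so $x(\Delta_i)=0$. If $v_i=0$, the same holds by Lemma \ref{l:thimble} b). Since the thimbles span $H_2(S,C)$, we get $x=0$.

c) For $x\in V'$, the vector $N_ix$ lies in $V^{1,0}\cap\C\delta_i$. This intersection is $0$ because $\delta_i$ is real. Now apply b).
\end{proof}

\section{The $l$-adic Abel--Jacobi class}\label{s:aj}

\subsection{The $l$-adic realisation}
Fix a prime $l$, and write $A_l=A\otimes\Q_l$ for a $\Q$-vector space $A$. Let $L\subset\C$ be a finitely generated field. If $X$ is smooth and projective over $L$, the comparison theorem lets $G_L$ act on $H^*(X)_l$, where $H^*(X)=H^*(X(\C),\Q)$.

The triangulated tensor category $D^b_c(\Spec L,\Q_l)$ has a $t$-structure whose heart is the category of $l$-adic representations of $G_L$ \cite{ekedahl}. The functor $X\mapsto R\Gamma(X_{\bar L},\Q_l)$ extends to a contravariant $\Q$-linear tensor functor
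\[R:\sM(L)\to D^b_c(\Spec L,\Q_l),\]
which induces the usual action of correspondences on cohomology \cite[1.8]{dm}. In particular,
\[R(h_1(C))=H^1(C)_l[-1],\qquad R(t_2(S))=H^2_\tr(S)_l[-2].\]

\subsection{A Galois condition of nonvanishing}
We keep the notation of \S\ref{s:lef} and put $\psi=\psi_u$. Suppose that $S$, the pencil and $u$ are defined over $L$. Since $H^2(S,C)=H^2_c(S-C)$, the sequence \eqref{eq:ext} tensored with $\Q_l$ is a sequence of representations of $G_L$.

\begin{thm}\label{t:key}
Assume that $p_g(S)>0$ and that
\begin{itemize}
\item[$(*)$] for some $n>0$, the image of $G_L$ in $\GL(E_l)$ contains $1+nN_i$ for all $i$.
\end{itemize}
Then $\psi_\#$ is not algebraically equivalent to $0$ over $\C$.
\end{thm}

\begin{proof}
Suppose that it is. Then there are a curve $D$, a $0$-cycle $\beta$ of degree $0$ on $D$, and a cycle $\gamma\in CH^2(D\times C\times S)\otimes\Q$ such that $\psi_\#=\gamma(\beta)$ \cite[Ex.~10.3.2]{fulton}. View $\beta$ as a morphism $\un\to h_1(D)$. After composing $\gamma$ with the projectors, we obtain a factorisation of Chow motives
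\[\psi_\#:h_1(C)\by{\beta\otimes1}h_1(D)\otimes h_1(C)\by{\gamma}t_2(S).\]
It is defined over a finitely generated extension $L'\subset\C$ of $L$. The image of $G_{L'}$ in $G_L$ has finite index, so $(*)$ holds for $L'$ with a larger $n$. We may therefore assume $L'=L$.

Let $q:H^1(C)\to V$ be the projection, and put
\[g=(1\otimes q)\circ\gamma^*:W\to H^1(D)\otimes V,\qquad W'=\Ker g.\]
The map $g$ is a morphism of Hodge structures, and $g_l$ commutes with $G_L$. Applying $R$ to the factorisation gives
\begin{equation}\label{eq:fact}
q_l[-1]\circ R(\psi_\#)=(R(\beta)\otimes1)\circ g_l[-2]:\ W_l[-2]\to V_l[-1].
\end{equation}
Choose $\sigma_i\in G_L$ acting on $E_l$ as $1+nN_i$. Since $N_i(E)\subset V$, it acts trivially on $W_l$. It acts on $H^1(D)_l$ by some automorphism $A_i$.

\medskip\noindent\emph{Step 1: $W'\ne0$.}
Choose a field embedding $\Q_l\inj\C$. Extending scalars in the identity $g_l\sigma_i=\sigma_ig_l$ gives
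\[g_\C=\bigl(A_i\otimes(1+nN_i)\bigr)\circ g_\C,\]
where $g_\C$ is the complexification of the $\Q$-linear map $g$. Let $\omega\in H^{2,0}(S)$ be nonzero, and let $y=g_\C(\omega)$. Being of type $(2,0)$, the tensor $y$ lies in $H^{1,0}(D)\otimes V^{1,0}$. Its contractions therefore form a subspace
\[V'=\{(\mu\otimes1)(y)\mid\mu\in H^1(D,\C)^*\}\subset V^{1,0}.\]
Since $y$ is fixed by $A_i\otimes(1+nN_i)$, we have
\[(1+nN_i)\bigl((\mu\otimes1)(y)\bigr)=(\mu A_i^{-1}\otimes1)(y)\in V'.\]
So $V'$ is stable under every $N_i$, and $V'=0$ by Proposition \ref{p:mon} c). Hence $g_\C(\omega)=0$, and $W'\ne0$.

\medskip\noindent\emph{Step 2: the inclusion $W'_l\subset W_l$ lifts to a $G_L$-map $s:W'_l\to E_l$.}
The projection $h(S)\to t_2(S)$ gives a morphism $\iota:W_l[-2]\to R(h(S))$. The inclusion $h_1(C)\to h(C)$ and $q$ give a morphism $p:R(h(C))\to V_l[-1]$. Complete $p\psi^*$ to an exact triangle, and then to a morphism of exact triangles
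\[\begin{CD}
R\Gamma_c((S-C)_{\bar L},\Q_l)@>>>R(h(S))@>{\psi^*}>>R(h(C))@>{+1}>>{}\\
@VVV @| @VV{p}V\\
Q@>>>R(h(S))@>{p\psi^*}>>V_l[-1]@>{+1}>>{}
\end{CD}\]
The map $H^1(S)\to V$ is zero, so the bottom row gives an exact sequence
\[0\to V_l\to H^2(Q)\to H^2(S)_l\to0.\]
The left vertical arrow induces a map $E_l\to H^2(Q)$ which is the identity on $V_l$ and commutes with the projections to $H^2(S)_l$. It thus identifies $E_l$ with the inverse image of $W_l$ in $H^2(Q)$.

Now $p\psi^*\iota$ is the morphism \eqref{eq:fact}, which vanishes on $W'_l[-2]$. Hence the restriction of $\iota$ to $W'_l[-2]$ lifts to $Q$. Taking $H^2$ gives $s$.

\medskip\noindent\emph{Conclusion.}
Each $\sigma_i$ acts trivially on $W'_l$, hence on $s(W'_l)$. So $s(W'_l)$ is a nonzero subspace of $E_l$ killed by every $N_i$. This contradicts Proposition \ref{p:mon} b).
\end{proof}

\begin{rk}
Kahn also considers the restriction $\hat\psi$ of $\psi_\#$ to the summand $\Ker(h_1(C)\to h_1(S))$ of $h_1(C)$, whose cohomology is $V$. The left side of \eqref{eq:fact} is $R(\hat\psi)$, and an algebraic equivalence between $\hat\psi$ and $0$ gives a factorisation of the same form. So Theorem \ref{t:key}, and with it Theorems \ref{T2} and \ref{T3}, holds for $\hat\psi$ as well.
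\end{rk}

\section{Specialisation}\label{s:sp}

\subsection{Exceptional points}
Let $S$, with $p_g(S)>0$, and the pencil be defined over a field $k_0$ finitely generated over $\Q$. Write $U_0\subset\P^1_{k_0}$ for the corresponding model of $U$. The family $f^{-1}(U_0)$ is closed in $S\times U_0$; let $a$ be the projection of its complement to $U_0$. The sheaf $R^2a_!\Q_l$ is lisse, by the long exact sequence relating it to the cohomology of the smooth proper families $S\times U_0$ and $f^{-1}(U_0)$.

Let $\sE\subset R^2a_!\Q_l$ be the inverse image of $H^2_\tr(S)_l$, and let $\rho$ be the corresponding representation of the \'etale fundamental group $\pi_1(U_0)$. Fix any embedding $k_0\subset\C$. By the base change and comparison theorems, the stalk of $\sE$ at $u\in U_0(\C)$ is the Galois representation $E_l$ of \S\ref{s:aj}, and the local system induced by $\sE$ on $U_0(\C)$ is that of \S\ref{s:lef}, tensored with $\Q_l$.

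\begin{defn}
A point $x\in U_0$ is \emph{exceptional} if $\rho(G_{k_0(x)})$ is not open in $\IM\rho$.
\end{defn}

\begin{prop}\label{p:sp}
Let $\Omega\supset k_0$ be an algebraically closed field, and let $u\in U_0(\Omega)$ lie over a point $x\in U_0$ which is not exceptional. Then $(\psi_u)_\#$ is not algebraically equivalent to $0$ over $\Omega$.
\end{prop}

\begin{proof}
Otherwise, the projectors and an algebraic equivalence to $0$ are defined over a finitely generated field $L$ with $k_0(x)\subset L\subset\Omega$. Embed $L$ in $\C$. The image of $G_L$ in $G_{k_0(x)}$ is open, so $\rho(G_L)$ has finite index in $\IM\rho$. By Proposition \ref{p:mon} a), $\IM\rho$ contains the $1+N_i$. Hence $(*)$ holds, and Theorem \ref{t:key} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $U_0$ is normal, the Galois group of its function field surjects onto $\pi_1(U_0)$. So the generic point of $U_0$ is not exceptional, and Proposition \ref{p:sp} gives $\Cnd(u)$ for every $u\in U$ above it. The other points of $U$ form a countable set, because $k_0$ is countable.
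\end{proof}

\subsection{Finiteness}
We use the following theorem of Cadoret and Tamagawa.

\begin{thm}[{\cite[Th.~1.1]{ct}}]\label{t:ct}
Let $k_0$ be finitely generated over $\Q$, and let $X$ be a nonempty open subset of a curve over $k_0$. Let $\rho$ be a continuous finite-dimensional $l$-adic representation of $\pi_1(X)$. Assume that the Lie algebra $\fg$ of the $l$-adic Lie group $\rho(\pi_1(X_{\bar k_0}))$ satisfies $\fg=[\fg,\fg]$. Then, for every $d\ge1$, there are only finitely many closed points $x\in X$ of degree $\le d$ such that $\rho(G_{k_0(x)})$ is not open in $\IM\rho$.
\end{thm}

\begin{lemma}\label{l:perfect}
The representation attached to $\sE$ satisfies $\fg=[\fg,\fg]$.
\end{lemma}

\begin{proof}
Embed $k_0$ in $\C$. By Proposition \ref{p:mon} a), the geometric monodromy group $\Pi$ is the closure in $\GL(E_l)$ of the group generated by the $1+N_i$. It contains $1+\Z_lN_i$, so $N_i\in\fg$. If $N_i\ne0$, then $v_i\ne0$, and Lemma \ref{l:thimble} c) provides a $j$ with $v_i\cdot v_j\ne0$. Since
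\[[N_i,[N_i,N_j]]=-2N_iN_jN_i=2(v_i\cdot v_j)^2N_i,\]
all the $N_i$ lie in $[\fg,\fg]$.

In characteristic $0$, the derived algebra of a linear Lie algebra is algebraic \cite[Cor.~7.9]{borel}. So $[\fg,\fg]$ is the Lie algebra of an algebraic subgroup $G$ of $\GL(E_l)$. As $N_i$ is nilpotent, $G(\Q_l)$ contains $\exp N_i=1+N_i$. Therefore $\Pi\subset G(\Q_l)$, and $\fg\subset[\fg,\fg]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $k_0=k$. By Proposition \ref{p:sp}, $\Cnd(u)$ can fail only at exceptional points. By Lemma \ref{l:perfect} and Theorem \ref{t:ct}, only finitely many of these have degree $\le d$.
\end{proof}

\begin{rk}
To find infinitely many $u\in U(k)$ satisfying $\Cnd(u)$, one does not need this subsection. The exceptional points of $U_0(k_0)$ form a thin set (\cite[10.6]{serre}, \cite{terasoma}), so Hilbert's irreducibility theorem and Proposition \ref{p:sp} suffice.
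\end{rk}

\subsection{Example: double planes}\label{s:K3}
Let $\pi:S\to\P^2$ be the K3 surface $w^2=F(x,y,z)$, where $F$ defines a smooth sextic. Embed $S$ by the very ample bundle $\pi^*\mathcal{O}(3)$. The ramification curve $C=\{w=0\}$ is a smooth hyperplane section, and a general pencil containing it is a Lefschetz pencil.

Let $\psi:C\inj S$ be the inclusion. We have $2\Gamma_\psi=(1\times\pi)^*\Gamma_{\pi\psi}$. Since $CH_0(\P^2_{k(C)})=CH_0(\P^2)$, the generic fibre of $2\Gamma_\psi$ comes from $CH_0(S)$. By Lemma \ref{l:phi} a), $\Gamma_\psi\circ\pi_1^C$ is algebraically trivial with rational coefficients, and so is $\psi_\#$. Thus $\Cnd$ fails at this member of the pencil. The curve $C$ is one of the constant cycle curves studied by Huybrechts \cite{huy}, namely the fixed curve of a non-symplectic involution.

\end{document}
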